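\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\cT}{\mathcal T}
\newcommand{\cM}{\mathcal M}
\newcommand{\cB}{\mathcal B}
\newcommand{\halg}{h_{\mathrm{alg}}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\ev}{\operatorname{ev}}
\newcommand{\one}{\mathbf 1}

\title{Realization of Algebraic Entropy in Locally Finite Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

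\begin{document}

\maketitle

\begin{abstract}
Let $\varphi$ be an endomorphism of a locally finite group $G$, with algebraic entropy
\[
 \halg(\varphi)=\sup_F\lim_{n\to\infty}\frac1n\log\bigl|F\varphi(F)\cdots\varphi^{n-1}(F)\bigr|,
\]
where $F$ runs over the finite subgroups of $G$. For abelian $G$, this quantity is infinite or the logarithm of a positive integer. We show that no such restriction holds in general: every real number $\theta\geq5$ is the algebraic entropy of an automorphism of a countable metabelian group of finite exponent. Every sufficiently large real number already occurs in exponent $6$. We also prove that the error in the addition formula, $\halg(\varphi)-\halg(\varphi|_H)-\halg(\varphi_{G/H})$, takes every real value on metabelian groups of exponent $6$, with all three entropies finite.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sec:introduction}

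Let $\varphi$ be an endomorphism of a group $G$. The \emph{trajectories} of a nonempty finite set $F\subseteq G$ are the product sets
\[
 T_n(\varphi,F):=F\varphi(F)\cdots\varphi^{n-1}(F)\qquad(n\geq1).
\]
Their sizes are submultiplicative, and the \emph{algebraic entropy} of $\varphi$ is defined by
\[
 \halg(\varphi,F):=\lim_{n\to\infty}\frac1n\log|T_n(\varphi,F)|,
 \qquad
 \halg(\varphi):=\sup_F\halg(\varphi,F).
\]
Logarithms are natural throughout. For torsion abelian groups the notion goes back to Adler, Konheim and McAndrew \cite{AKM} and Weiss \cite{Weiss}. The general definition is that of Dikranjan and Giordano Bruno \cite{DGsurvey}. If $G$ is \emph{locally finite}, meaning that finite subsets generate finite subgroups, it suffices to let $F$ run over finite subgroups.

Suppose that $F$ and all its trajectories are subgroups. The ratios
\[
 \frac{|T_{n+1}(\varphi,F)|}{|T_n(\varphi,F)|}
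 =\bigl[\varphi^n(F):\varphi^n(F)\cap T_n(\varphi,F)\bigr]
\]
then form a nonincreasing sequence of positive integers, so $\halg(\varphi,F)$ is the logarithm of an integer. This gives the first of the following two basic facts. The second is the Addition Theorem of Dikranjan, Goldsmith, Salce and Zanardo.

\begin{theorem}[see \cite{DGSZ}]\label{thm:abelian}
Let $\varphi$ be an endomorphism of a torsion abelian group $G$.
\begin{enumerate}
\item[(i)] The entropy $\halg(\varphi)$ is infinite or the logarithm of a positive integer.
\item[(ii)] If $H\leq G$ is $\varphi$-invariant and $\varphi_{G/H}$ is the induced endomorphism of $G/H$, then
$\halg(\varphi)=\halg(\varphi|_H)+\halg(\varphi_{G/H})$.
\end{enumerate}
\end{theorem}

The extension of the abelian theory to non-abelian groups was taken up in \cite{DGsurvey,DGdynamics}. Locally finite groups are its natural setting, because the growth of the group itself contributes nothing there. Trajectories need no longer be subgroups, however, and the argument for (i) breaks down.

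\begin{question}\label{q:values}
Is the algebraic entropy of an endomorphism of a locally finite group always infinite or the logarithm of a positive integer? Is the set of possible values at least countable?
\end{question}

We answer both parts in the negative.

\subsection{Metabelian groups and the main results}

A metabelian group of finite exponent is locally finite. This class of groups already carries a half-line of entropies.

\begin{theorem}\label{thm:main}
For every real number $\theta\geq5$, there exist a countable metabelian group $G$ of exponent $34$ and an automorphism $\varphi$ of $G$ such that
\[
 \halg(\varphi)=\theta.
\]
\end{theorem}

The half-line is obtained from one interval by taking direct products. To describe the interval, put
\[
 \mathsf H(b):=-\frac{1+b}2\log\frac{1+b}2-\frac{1-b}2\log\frac{1-b}2,
 \qquad
 c_p:=\max_{0\leq b\leq1}\Bigl(\mathsf H(b)+\frac{b^2}2\log p\Bigr).
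\]
Since $\mathsf H(b)=\log2-b^2/2+O(b^4)$ and $\log 3>1$, we have $c_p>\log2$ for every odd prime $p$. Let
\[
 Q:=\bigoplus_{i\in\Z}\Z/2\Z,
\]
and let $\tau$ be the right shift of $Q$. Its algebraic entropy is $\log2$.

\begin{theorem}\label{thm:interval}
Let $p$ be an odd prime, and let
\[
 \tfrac32\log p+\log2\leq\theta<\tfrac32\log p+c_p.
\]
Then there exist a countable elementary abelian $p$-group $H$, a semidirect product $G=H\rtimes Q$, and an automorphism $\varphi$ of $G$ with $\varphi(H)=H$ and $\varphi_{G/H}=\tau$, such that
\[
 \halg(\varphi|_H)=\log p
 \qquad\text{and}\qquad
 \halg(\varphi)=\theta.
\]
\end{theorem}

The entropy of the extension therefore varies continuously while the entropies of the kernel and of the quotient stay fixed. The case $p=3$ has the following consequence.

\begin{corollary}\label{cor:six}
Every sufficiently large real number is the algebraic entropy of an automorphism of a countable metabelian group of exponent $6$.
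\end{corollary}

The same construction determines the possible errors in the formula of Theorem~\ref{thm:abelian}(ii).

\begin{theorem}\label{thm:defect}
For every $d\in\R$, there exist a countable metabelian group $G$ of exponent $6$, an automorphism $\varphi$ of $G$ of finite entropy, and a normal subgroup $H=\varphi(H)$, with $H$ and $G/H$ abelian, such that
\[
 \halg(\varphi)-\halg(\varphi|_H)-\halg(\varphi_{G/H})=d.
\]
\end{theorem}

In particular, each of the two inequalities contained in the addition formula fails for locally finite groups, even among automorphisms of finite entropy. We do not determine the set of values completely: the part below $5$ is discussed in Section~\ref{sec:open}.

\subsection{Relation to previous work}

The closest earlier results extend the abelian theory to special classes of locally finite groups. Dikranjan and Giordano Bruno \cite{DGlimitfree} obtained a limit-free formula for $\halg(\varphi,F)$ when $F$ is a finite normal subgroup. Giordano Bruno and Salizzoni \cite{GSal} proved the Addition Theorem for a class containing the locally finite quasihamiltonian groups and the locally finite FC-groups. Shlossberg \cite{Shl} proved it for torsion groups of nilpotency class two. For arbitrary locally finite groups, Giordano Bruno and Spiga \cite{GSp} showed that trajectories cannot have intermediate growth. They also gave a metabelian counterexample to the Addition Theorem, but their group is not torsion and the entropy is infinite. We know of no published endomorphism of a locally finite group whose entropy is finite and is not the logarithm of an integer.

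For abelian groups that are not torsion, the values of $\halg$ are governed by Mahler measures \cite{GV,DGabelian}. They form a countable set if the Mahler measures greater than $1$ are bounded away from $1$, and they fill $[0,\infty]$ otherwise; see \cite{DGabelian}, and \cite{Lind} for the compact counterpart. Deciding between these alternatives is Lehmer's problem. Theorem~\ref{thm:main} shows that, for metabelian groups, uncountably many values occur unconditionally.

Several ideas in the proof come from other subjects. Our patterns are built in the manner of finite-rank systems in ergodic theory \cite{Fer}. Twisting such a system by a cocycle in order to change its multiplicity is a technique of spectral theory; see \cite{Rob}. Modules over lamplighter-type groups were used by Austin \cite{Aus} and Grabowski \cite{Gra} to produce irrational von Neumann dimensions. The principle that a perturbation raises the rank of a matrix when it maps the kernel outside the image is classical \cite{Fla}. The use of shifts and leading terms to move a subspace occurs in the dimension expanders of Dvir and Shpilka \cite{DS}. The constant $c_p$ is the Curie--Weiss pressure at inverse temperature $\log p$; see \cite{Ellis}. Apart from standard ergodic theory \cite{Wal}, the results on which our proofs depend are Kingman's theorem \cite{King} and the subadditive variational principle of Cao, Feng and Huang \cite{CFH}.

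\subsection{Outline of the proofs}

In a group $H\rtimes Q$, the elements of a trajectory that lie over a given binary word $a\in Q$ essentially form a subspace of $H$. If $d_n(a)$ is its dimension, the trajectory has about $\sum_ap^{d_n(a)}$ elements. The algebraic entropy is therefore a pressure, and our task is to prescribe how $d_n(a)$ depends on $a$.

We obtain $H$ by evaluating a free module on a hierarchy of finite patterns, two at each level. The two patterns of a level consist of the same widely separated copies of the preceding ones, and they differ by a marker placed between these copies. The subspace belonging to $a$ can distinguish the two patterns at position $i$ only if $a$ satisfies a prescribed parity condition at $i$. Each level thus gives an upper bound
\[
 \frac{d_n(a)}n\leq1+(\text{frequency of the parity condition in }a)+o(1).
\]

The main difficulty is that the losses at infinitely many levels might accumulate. We prevent this by adding the copies one at a time. A sufficiently distant copy almost preserves the ranks already obtained. If one of them falls short of its upper bound by $\delta$, a suitably placed copy raises it by $\delta^2/100$. After finitely many steps, the additional loss at the current level is as small as we wish. The entropy is then given by an explicit maximum over ergodic measures.

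Finally, we use the conditions $a_i\neq a_{i+k}$ for all $k$ such that $k\sqrt2$ lies, modulo $1$, within distance $t$ of $1/2$. The maximum becomes a variational problem for functions on the circle, and its value is continuous and nonconstant in $t$.

\subsection{Organization of the paper}

Section~\ref{sec:basic} fixes notation and records the tools from ergodic theory. Section~\ref{sec:rank} contains the rank increment. The groups are constructed, and their entropy is computed, in Section~\ref{sec:construction}. Section~\ref{sec:variational} studies the variational problem, and Section~\ref{sec:proofs} deduces the results stated above. The last two sections give explicit examples and a question about small values.

\section{Basic lemmas for entropy}\label{sec:basic}

Let $\Omega:=(\Z/2\Z)^\Z$, so that $Q\subseteq\Omega$ consists of the finitely supported sequences. The shift is $(\tau a)_i=a_{i-1}$. For an interval $I\subseteq\Z$, let $Q_I$ be the subgroup of sequences supported in $I$. The sequence $a_I$ agrees with $a$ on $I$ and vanishes elsewhere, and $a_{<i}:=a_{(-\infty,i)}$. For $a\in\Omega$ and $y\in Q$, put
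\[
 [a,y]:=(-1)^{\sum_ia_iy_i}.
\]
An \emph{ergodic measure} is an ergodic $\tau$-invariant Borel probability measure $\mu$ on $\Omega$, and $h(\mu)$ is its Kolmogorov--Sinai entropy. The point mass at the zero sequence is denoted by $\delta_0$.

\begin{lemma}\label{lem:product}
For endomorphisms $\varphi$ of $G$ and $\varphi'$ of $G'$, we have $\halg(\varphi\times\varphi')=\halg(\varphi)+\halg(\varphi')$.
\end{lemma}

\begin{proof}
Every finite subset of $G\times G'$ lies in a product $F\times F'$ of finite sets, and $T_n(\varphi\times\varphi',F\times F')=T_n(\varphi,F)\times T_n(\varphi',F')$.
\end{proof}

\begin{lemma}\label{lem:pressure}
For $n\geq1$, let $g_n:\Omega\to[0,\infty)$ depend only on $a_0,\ldots,a_{n-1}$, and suppose that $g_{n+m}(a)\leq g_n(a)+g_m(\tau^{-n}a)$. Then
\[
 \lim_{n\to\infty}\frac1n\log\sum_{a\in Q_{[0,n)}}e^{g_n(a)}
 =\sup_{\mu\ \mathrm{ergodic}}\Bigl(h(\mu)+\lim_{n\to\infty}\frac1n\int g_n\,d\mu\Bigr).
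\]
\end{lemma}

\begin{proof}
With the supremum taken over all invariant probability measures, this is the variational principle of \cite{CFH} for the full shift. Both terms on the right are the averages of their values on the ergodic components of $\mu$. For the second term, this follows from dominated convergence, since $0\leq g_n/n\leq\max g_1$. Hence ergodic measures suffice.
\end{proof}

\section{Ranks of local matrices}\label{sec:rank}

Fix an odd prime $p$. We consider matrices over $\F_p$ whose rows and columns are indexed by $\Z\times\{1,2\}$. The first entry of an index $(i,\alpha)$ is its \emph{site}. The \emph{$\alpha$-component} of a vector $v$ is the sequence $(v_{(i,\alpha)})_i$.

A \emph{local matrix} is a family $X=(X(a))_{a\in\Omega}$ of such matrices with the following property, for some $R$. The entry in row $(j,\beta)$ and column $(i,\alpha)$ vanishes if $|j-i|>R$, and otherwise it is a function of $j-i$, $\alpha$, $\beta$ and $(a_{i+l})_{|l|\leq R}$ alone. Sums and products of local matrices are local. We call $X$ \emph{sitewise} if its entries vanish whenever $j\neq i$.

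For a finite interval $I$, let $X_I$ be the square submatrix on $I\times\{1,2\}$. The rank of $X_I$, the rank of the rows of $X$ with sites in $I$, and the rank of the columns with sites in $I$ differ by $O_R(1)$. The rank $\varrho_n(a)$ of the rows with sites in $[0,n)$ is subadditive. Thus, by Kingman's theorem \cite{King}, for every ergodic measure $\mu$ the functions $\varrho_n/n$ converge in $L^1(\mu)$ to the constant
\begin{equation}\label{eq:rk}
 \rk_\mu X:=\inf_{n\geq1}\frac1n\int\varrho_n\,d\mu\in[0,2].
\end{equation}
The other two ranks, divided by $n$, have the same limit.

Let $\ell\neq0$ be an integer and $\beta\in\{1,2\}$. Put $\gamma(\ell):=1$ if $\ell<0$ and $\gamma(\ell):=2$ if $\ell>0$. An \emph{$(\ell,\beta)$-shift} is a local matrix that has, for every $i$, an entry $\pm1$ in row $(i+\ell,\beta)$ and column $(i,\gamma(\ell))$, and has no other nonzero entries. The signs may depend on $a$.

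\begin{lemma}\label{lem:increment}
Let $A,B,X$ be local matrices, with $B$ sitewise, and let $\mu$ be ergodic.
\begin{enumerate}
\item[(i)] As $|\ell|\to\infty$, we have $\rk_\mu(X+ASB)\geq\rk_\mu X-o(1)$, uniformly over all $\beta$ and all $(\ell,\beta)$-shifts $S$.
\item[(ii)] Suppose that $\delta>0$ and $\rk_\mu X\leq\min\{\rk_\mu A,\rk_\mu B\}-\delta$. Then there are pairs $(\ell,\beta)$, with $|\ell|$ arbitrarily large, such that every $(\ell,\beta)$-shift $S$ satisfies
\[
 \rk_\mu(X+ASB)\geq\rk_\mu X+\frac{\delta^2}{100}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Implied constants in this proof depend only on $A$ and $X$. Let $L\geq1$, and divide $\Z$ into the blocks $I_j:=[jL,(j+1)L)$. Fix $a\in\Omega$, and form the block-diagonal matrices
\[
 X^\circ:=\bigoplus_jX_{I_j},\qquad A^\circ:=\bigoplus_jA_{I_j}.
\]
Each of $X-X^\circ$ and $A-A^\circ$ has $O(1)$ nonzero columns in each block. For $\gamma,\beta\in\{1,2\}$, define two subspaces of $\F_p^{I_j}$ by
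\[
 E_j^\gamma:=\{\text{$\gamma$-component of }B_{I_j}v:\ X_{I_j}v=0\},
 \qquad
 \widetilde E_j^\beta:=\{\text{$\beta$-component of }\lambda A_{I_j}:\ \lambda X_{I_j}=0\},
\]
where $v$ is a column vector and $\lambda$ is a row vector. Both kernels of $X_{I_j}$ have codimension $\rank X_{I_j}$. Therefore
\begin{equation}\label{eq:dimensions}
\begin{aligned}
 \dim E_j^1+\dim E_j^2&\geq\rank B_{I_j}-\rank X_{I_j},\\
 \dim\widetilde E_j^1+\dim\widetilde E_j^2&\geq\rank A_{I_j}-\rank X_{I_j}.
\end{aligned}
\end{equation}

Let $S$ be an $(\ell,\beta)$-shift with $|\ell|\geq L$, and write $\gamma=\gamma(\ell)$. If $\ell>0$, let $P$ be the set of minima of the supports of nonzero vectors in the spaces $E_j^\gamma$, and let $\widetilde P$ be the set of maxima of the supports of nonzero vectors in the spaces $\widetilde E_j^\beta$. If $\ell<0$, interchange minima and maxima. These two sets depend on $S$ only through $\gamma$ and $\beta$. Gaussian elimination gives
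\[
 |P\cap I_j|=\dim E_j^\gamma,\qquad|\widetilde P\cap I_j|=\dim\widetilde E_j^\beta.
\]
Call a site $i$ \emph{matched} if $i\in P$ and $i+\ell\in\widetilde P$.

Put $Y:=A^\circ SB$ and $J:=I_0\cup\cdots\cup I_{m-1}$. We claim that the columns of $X^\circ+Y$ with sites in $J$ have rank at least
\begin{equation}\label{eq:matched}
 \sum_{j=0}^{m-1}\rank X_{I_j}+\#\{i\in J:\ i\text{ is matched}\}.
\end{equation}
We treat $\ell>0$; the other case follows by reversing the order of $\Z$. Let $U$ be the direct sum of complements of $\ker X_{I_j}$ in the blocks $I_0,\ldots,I_{m-1}$. For each matched $i\in J$, choose
\begin{itemize}
\item a vector $v_i\in\ker X^\circ$, supported in the block containing $i$, such that the support of the $\gamma$-component of $Bv_i$ has minimum $i$;
\item a row vector $\lambda_i$ with $\lambda_iX^\circ=0$, supported in the block containing $i+\ell$, such that the support of the $\beta$-component of $\lambda_iA^\circ$ has maximum $i+\ell$.
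\end{itemize}
Suppose that $(X^\circ+Y)(u+v)=0$, where $u\in U$ and $v=\sum_i\xi_iv_i$. This means that
\begin{equation}\label{eq:relation}
 X^\circ u+Yu+Yv=0.
\end{equation}
If $u\neq0$, let $I_{j_0}$ be the first block on which $u$ is nonzero. Then $X^\circ u$ is nonzero on $I_{j_0}$. Since $\ell\geq L$, the vector $Yu$ vanishes on $I_{j_0}$ and on all earlier blocks. Hence $Yv$ is nonzero on $I_{j_0}$. In particular, $v=0$ forces $u=0$.

Suppose that some $\xi_i$ is nonzero, and take the least such $i$. The support of the $\gamma$-component of $Bv$ has minimum $i$. Thus $Yv$ vanishes on all blocks before the one containing $i+\ell$. If $u\neq0$, it follows that the block containing $i+\ell$ is not later than $I_{j_0}$, so $\lambda_iYu=0$. This equality is trivial if $u=0$. Applying $\lambda_i$ to \eqref{eq:relation}, we obtain
\[
 0=\lambda_iYv=\sum_{l\in\Z}\pm(\lambda_iA^\circ)_{(l+\ell,\beta)}(Bv)_{(l,\gamma)}.
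\]
The first factor vanishes for $l>i$, the second vanishes for $l<i$, and both are nonzero for $l=i$. This is a contradiction. So all $\xi_i$ vanish and $u=0$, which proves \eqref{eq:matched}.

On the columns with sites in $J$, the matrices $X+ASB$ and $X^\circ+Y$ differ by a matrix of rank $O(m)$. Take expectations with respect to $\mu$, divide by $mL$, and let $m\to\infty$. By invariance of $\mu$,
\begin{equation}\label{eq:gain}
 \rk_\mu(X+ASB)\geq\frac1L\Bigl(\E\rank X_{I_0}+\E\,\#\{i\in I_0:\ i\text{ is matched}\}-O(1)\Bigr).
\end{equation}
Since $\E\rank X_{I_0}/L\to\rk_\mu X$, the choice $L=|\ell|$ proves (i).

For (ii), let $L$ be large. With probability $1-o(1)$, both right-hand sides in \eqref{eq:dimensions} are at least $2\delta L/3$ for $j=-2,0,2$. Put $j(1):=-2$ and $j(2):=2$. For one of the four pairs $(\gamma,\beta)$, the event
\[
 \dim E_0^\gamma\geq\frac{\delta L}3,\qquad\dim\widetilde E_{j(\gamma)}^\beta\geq\frac{\delta L}3
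\]
has probability at least $1/5$. Fix this pair. The difference between a site of $I_{j(\gamma)}$ and a site of $I_0$ is one of fewer than $2L$ integers $\ell$, all with $|\ell|>L$ and $\gamma(\ell)=\gamma$. For one of these $\ell$, the expected number of matched sites in $I_0$ is therefore at least
\[
 \frac15\Bigl(\frac{\delta L}3\Bigr)^2\frac1{2L}=\frac{\delta^2L}{90}.
\]
Substitution in \eqref{eq:gain} proves (ii).
\end{proof}

\section{Groups associated with parity tests}\label{sec:construction}

A \emph{test} is a pair $\eta=(\varepsilon,u)$ with $\varepsilon\in\{1,-1\}$ and $u\in Q$. Its value on $a\in\Omega$ at the site $i$ is
\[
 \eta_i(a):=\varepsilon\,[a,\tau^iu].
\]
For a nonempty set $\cT$ of tests and an ergodic measure $\mu$, define
\[
 r_\cT(\mu):=1+\inf_{\eta\in\cT}\mu\{a:\eta_0(a)=-1\}.
\]
This section establishes the following realization statement.

\begin{proposition}\label{prop:realization}
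Let $\cT$ be a nonempty set of tests, and suppose that $h(\mu)+r_\cT(\mu)\log p$ attains its maximum over ergodic measures at $\mu_*$. Then there exist a countable elementary abelian $p$-group $H$, a semidirect product $G=H\rtimes Q$, and an automorphism $\varphi$ of $G$ with $\varphi(H)=H$ and $\varphi_{G/H}=\tau$, such that
\[
 \halg(\varphi)=h(\mu_*)+r_\cT(\mu_*)\log p,
 \qquad
 \halg(\varphi|_H)=r_\cT(\delta_0)\log p.
\]
\end{proposition}

There are only countably many tests. Fix a sequence $(\eta^s)_{s\geq0}$ in $\cT$ in which every element of $\cT$ occurs infinitely often, and write $\eta^s=(\varepsilon_s,u_s)$.

\subsection{Separated patterns}

Let $\Lambda:=\Z_{\geq0}\times\{1,2\}$. We call $(s,\alpha)\in\Lambda$ a \emph{label of level $s$}. A \emph{pattern} is a pair $z=(y,c)$, where $y\in Q$ and $c:\Z\times\Lambda\to\F_p$ is finitely supported. The shift $\tau$ moves both $y$ and $c$ one site to the right. Let $\one_{s,\alpha}$ be the indicator function of the point $(0,(s,\alpha))\in\Z\times\Lambda$.

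We define patterns $z_s^\alpha=(y_s^\alpha,c_s^\alpha)$ for $s\geq0$ and $\alpha\in\{1,2\}$, beginning with $z_0^\alpha:=(0,\one_{0,\alpha})$. Given $z_s^1$ and $z_s^2$, choose $R_s$ so that both patterns and $u_s$ are supported on sites in $[-R_s,R_s]$. A \emph{layout of level $s$} is a finite list $\Pi$ of pairs $(\ell,\beta)\in\Z\times\{1,2\}$ whose positions $\ell$ are at distance greater than $2R_s+2s$ from one another and from $0$. It determines the next two patterns by
\begin{equation}\label{eq:patterns}
\begin{gathered}
 y_{s+1}^1:=\sum_{(\ell,\beta)\in\Pi}\tau^\ell y_s^\beta,
 \qquad
 y_{s+1}^2:=y_{s+1}^1+u_s,\\
 c_{s+1}^\alpha:=\one_{s+1,\alpha}+\sum_{(\ell,\beta)\in\Pi}\kappa_{\alpha,\ell}\,\tau^\ell c_s^\beta,
\end{gathered}
\end{equation}
where $\kappa_{\alpha,\ell}:=\varepsilon_s$ if $\alpha=2$ and $\ell>0$, and $\kappa_{\alpha,\ell}:=1$ otherwise.

The layout also determines a local matrix. Let $B_s$ be the sitewise matrix whose block at the site $i$ is
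\[
 B_{s,i}(a):=\begin{pmatrix}1&1\\1&\eta^s_i(a)\end{pmatrix}.
\]
Since $p$ is odd,
\begin{equation}\label{eq:rkB}
 \rk_\mu B_s=1+\mu\{a:\eta_0^s(a)=-1\}\geq r_\cT(\mu).
\end{equation}
For $(\ell,\beta)\in\Pi$, the \emph{transition matrix} $M_\Pi(a)$ has the entry
\begin{equation}\label{eq:transition}
 B_{s,i}(a)_{\gamma(\ell),\alpha}\prod_{\substack{(\ell',\beta')\in\Pi\\ \ell'<\ell}}\bigl[a,\tau^{i+\ell'}y_s^{\beta'}\bigr]
\end{equation}
in row $(i+\ell,\beta)$ and column $(i,\alpha)$. All its other entries are zero. Equivalently, \eqref{eq:transition} equals $\kappa_{\alpha,\ell}[a,\tau^iy^-]$, where $y^-$ is the part of $y_{s+1}^\alpha$ to the left of the interval $[\ell-R_s,\ell+R_s]$.

\begin{lemma}\label{lem:layouts}
The layouts $\Pi_s$ can be chosen so that the matrices $M_s:=M_{\Pi_s}$ satisfy
\[
 \rk_\mu(M_wM_{w+1}\cdots M_s)\geq r_\cT(\mu)-2^{1-w}
\]
for all $0\leq w\leq s$ and for $\mu\in\{\mu_*,\delta_0\}$.
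\end{lemma}

\begin{proof}
Suppose that the layouts of levels below $s$ have been chosen. Put $\delta:=2^{-s}$. Consider the finitely many pairs $(A,\mu)$ with $\mu\in\{\mu_*,\delta_0\}$ and $A=M_w\cdots M_{s-1}$ for some $0\leq w\leq s$. For $w=s$, the matrix $A$ is the identity. We find a layout $\Pi$ of level $s$ such that all these pairs satisfy
\begin{equation}\label{eq:target}
 \rk_\mu(AM_\Pi)>\min\{\rk_\mu A,\rk_\mu B_s\}-\delta.
\end{equation}

Let $\Pi$ be any layout, and obtain $\Pi'$ by adjoining a pair $(\ell,\beta)$ with $|\ell|$ large. Then $\Pi'$ is again a layout. If $\ell>0$, formula \eqref{eq:transition} gives $M_{\Pi'}=M_\Pi+SB_s$ for an $(\ell,\beta)$-shift $S$. If $\ell<0$, the old entries in the two columns at the site $i$ are all multiplied by the sign $[a,\tau^{i+\ell}y_s^\beta]$. Let $Z$ be the diagonal matrix of these signs. Then $M_{\Pi'}=(M_\Pi+SB_s)Z$, where $S$ is the $(\ell,\beta)$-shift with the same signs. In both cases,
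\[
 \rk_\mu(AM_{\Pi'})=\rk_\mu(AM_\Pi+ASB_s).
\]

Start with the empty layout. If \eqref{eq:target} fails for some pair, apply Lemma~\ref{lem:increment}(ii) with $X=AM_\Pi$ and $B=B_s$. It provides an enlargement $\Pi'$ that raises the rank for this pair by at least $\delta^2/100$. By Lemma~\ref{lem:increment}(i), we may take $|\ell|$ so large that the total decrease for the other pairs is at most $\delta^2/200$. The sum of the ranks then increases by at least $\delta^2/200$. As each rank is at most $2$, the process ends after finitely many steps with a layout $\Pi_s$ satisfying \eqref{eq:target}.

The identity matrix has rank $2\geq r_\cT(\mu)$. Hence \eqref{eq:rkB} and \eqref{eq:target} give, by induction on $s$,
\[
 \rk_\mu(M_w\cdots M_s)\geq r_\cT(\mu)-\sum_{l=w}^s2^{-l}.\qedhere
\]
\end{proof}

From now on, these layouts and the resulting patterns are fixed.

\subsection{The group and its automorphism}

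Let $\cM$ be the $\F_p$-vector space with basis $e(b,j,\lambda)$, where $b\in Q$, $j\in\Z$ and $\lambda\in\Lambda$. Define an action of $Q$ and a shift on $\cM$ by
\[
 b'\cdot e(b,j,\lambda):=e(b'+b,j,\lambda),
 \qquad
 \tau e(b,j,\lambda):=e(\tau b,j+1,\lambda).
\]
Then $\tau(b\cdot m)=\tau b\cdot\tau m$. A pattern $z=(y,c)$ defines a linear functional on $\cM$ by
\[
 \langle e(b,j,\lambda),z\rangle:=[b,y]\,c(j,\lambda).
\]
It satisfies $\langle b\cdot m,z\rangle=[b,y]\langle m,z\rangle$ and $\langle\tau m,\tau z\rangle=\langle m,z\rangle$. For $m\in\cM$, let $\ev_s(m)$ be the finitely supported row vector
\[
 \ev_s(m):=\bigl(\langle m,\tau^iz_s^\alpha\rangle\bigr)_{(i,\alpha)\in\Z\times\{1,2\}}.
\]
The kernel of each $\ev_s$ is invariant under $Q$ and under $\tau^{\pm1}$. The same is therefore true of
\[
 N:=\{m\in\cM:\ \ev_s(m)=0\text{ for all sufficiently large }s\}.
\]
Define
\[
 H:=\cM/N,\qquad G:=H\rtimes Q,\qquad\varphi(m,b):=(\tau m,\tau b),
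\]
with the multiplication $(m,b)(m',b')=(m+b\cdot m',b+b')$. The map $\varphi$ is an automorphism of $G$, it preserves $H$, and it induces $\tau$ on $Q$.

For $w\geq0$, let $W_w\subseteq\cM$ be the span of those $e(b,j,\lambda)$ for which $b\in Q_{[-w,w]}$, $|j|\leq w$, and $\lambda$ has level at most $w$. Write $\overline W_w$ for its image in $H$. The groups
\[
 F_w:=\overline W_w\rtimes Q_{[-w,w]}
\]
form an increasing sequence of finite subgroups with union $G$. For $a\in Q$, put
\[
 V_{w,n}(a):=\sum_{i=0}^{n-1}a_{<i}\cdot\tau^iW_w\subseteq\cM,
\]
and let $d_{w,n}(a)$ be the dimension of its image in $H$.

Since $V_{w,n}(a)=a_{<0}\cdot V_{w,n}(a_{[0,n)})$, the numbers $d_{w,n}(a)$ and $\dim\ev_s(V_{w,n}(a))$ depend only on $a_0,\ldots,a_{n-1}$. We regard them as functions on $\Omega$. The identity $V_{w,n+m}(a)=V_{w,n}(a)+\tau^nV_{w,m}(\tau^{-n}a)$ shows that $(d_{w,n})_n$ is subadditive. For ergodic $\mu$, let
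\[
 D_w(\mu):=\lim_{n\to\infty}\frac1n\int d_{w,n}\,d\mu.
\]

\begin{lemma}\label{lem:entropy-formula}
We have
\[
 \halg(\varphi)=\sup_{w\geq0}\ \sup_{\mu\ \mathrm{ergodic}}\bigl(h(\mu)+D_w(\mu)\log p\bigr),
 \qquad
 \halg(\varphi|_H)=\sup_{w\geq0}D_w(\delta_0)\log p.
\]
\end{lemma}

\begin{proof}
An element of $T_n(\varphi,F_w)$ has the form
\[
 (m_0,b_0)\cdots(m_{n-1},b_{n-1})
 =\Bigl(\sum_{i=0}^{n-1}(b_0+\cdots+b_{i-1})\cdot m_i,\ a\Bigr),
\]
where $m_i\in\tau^i\overline W_w$, $b_i\in Q_{[i-w,i+w]}$, and $a=b_0+\cdots+b_{n-1}\in Q_{[-w,n+w)}$. The partial sum $b_0+\cdots+b_{i-1}$ agrees with $a$ to the left of $i-w$ and vanishes to the right of $i+w$. Thus it differs from $a_{<i}$ by an element of $Q_{[i-w,i+w]}$, and this group preserves $\tau^i\overline W_w$. The first coordinate therefore lies in the image of $V_{w,n}(a)$.

Conversely, for $a\in Q_{[0,n)}$, the choice $b_i=a_{[i,i]}$ produces every element of this image. Hence
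\[
 \sum_{a\in Q_{[0,n)}}p^{d_{w,n}(a)}\leq|T_n(\varphi,F_w)|\leq2^{2w}\sum_{a\in Q_{[0,n)}}p^{d_{w,n}(a)}.
\]
Lemma~\ref{lem:pressure}, with $g_n=d_{w,n}\log p$, gives the first formula. The second follows because $T_n(\varphi|_H,\overline W_w)$ is the image of $V_{w,n}(0)$.
\end{proof}

\subsection{Dimensions of the fibres}

The separation in a layout allows us to pass from one level to the next by a transition matrix.

\begin{lemma}\label{lem:transfer}
Let $a\in Q$, $m\in V_{w,n}(a)$ and $s\geq w$. Then
\[
 \ev_{s+1}(m)=\ev_s(m)\,M_s(a).
\]
\end{lemma}

\begin{proof}
By linearity, we may take $m=e(b,j,\lambda)\in a_{<l}\cdot\tau^lW_w$ for some $l$. Then $|j-l|\leq w$, so $b$ agrees with $a$ at all sites less than $j-2w$ and vanishes at all sites greater than $j+2w$. The label $\lambda$ has level at most $s$, so the term $\one_{s+1,\alpha}$ in \eqref{eq:patterns} contributes nothing. Thus
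\[
 \langle m,\tau^iz_{s+1}^\alpha\rangle
 =\sum_{(\ell,\beta)\in\Pi_s}\kappa_{\alpha,\ell}\,\bigl[b,\tau^iy_{s+1}^\alpha\bigr]\,c_s^\beta(j-i-\ell,\lambda).
\]
Consider a term with $c_s^\beta(j-i-\ell,\lambda)\neq0$. Then $|j-i-\ell|\leq R_s$. Write $y_{s+1}^\alpha=y^-+\tau^\ell y_s^\beta+y^+$, where $y^-$ and $y^+$ are the parts to the left and to the right of $[\ell-R_s,\ell+R_s]$. By separation, $\tau^iy^-$ is supported on sites less than
\[
 i+\ell-R_s-2s\leq j-2w,
\]
and similarly $\tau^iy^+$ is supported on sites greater than $j+2w$. Consequently,
\[
 \bigl[b,\tau^iy_{s+1}^\alpha\bigr]=[a,\tau^iy^-]\,\bigl[b,\tau^{i+\ell}y_s^\beta\bigr].
\]
The term is therefore the product of $\langle m,\tau^{i+\ell}z_s^\beta\rangle$ and the entry \eqref{eq:transition}. The same is true when $c_s^\beta(j-i-\ell,\lambda)=0$, since both quantities then vanish.
\end{proof}

\begin{lemma}\label{lem:dimension}
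For every $w\geq0$ and every ergodic measure $\mu$, we have $D_w(\mu)\leq r_\cT(\mu)$. If $\mu\in\{\mu_*,\delta_0\}$, then also $D_w(\mu)\geq r_\cT(\mu)-2^{1-w}$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:transfer}, the kernels of the maps $\ev_s$ on $V_{w,n}(a)$ increase with $s$ for $s\geq w$. Their union is $N\cap V_{w,n}(a)$. Hence
\begin{equation}\label{eq:stabilize}
 d_{w,n}(a)\leq\dim\ev_s\bigl(V_{w,n}(a)\bigr)\qquad(s\geq w),
\end{equation}
with equality for large $s$. For fixed $w$ and $n$, the threshold for equality can be chosen independently of $a$, because only $2^n$ words are involved.

The two estimates below are derived for $a\in Q$. Each involves only finitely many coordinates of $a$, so it holds for all $a\in\Omega$.

Fix $s\geq w$. The vectors in $\ev_{s+1}(V_{w,n}(a))$ are supported on sites in $[-C,n+C]$, where $C=w+R_{s+1}$. If $\eta_i^s(a)=1$, the two columns of $M_s(a)$ at the site $i$ are equal. By Lemma~\ref{lem:transfer}, each of these vectors then has equal coordinates at $(i,1)$ and $(i,2)$. Therefore
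\[
 d_{w,n}(a)\leq n+2C+1+\#\{i\in[-C,n+C]:\ \eta_i^s(a)=-1\}.
\]
Integration gives $D_w(\mu)\leq1+\mu\{a:\eta_0^s(a)=-1\}$. Every test in $\cT$ equals $\eta^s$ for some $s\geq w$, so $D_w(\mu)\leq r_\cT(\mu)$.

For the lower bound, let $0\leq j<n$ and $\beta\in\{1,2\}$. The element $a_{<j}\cdot e(0,j,(w,\beta))$ belongs to $V_{w,n}(a)$. The label $(w,\beta)$ occurs in $\tau^iz_w^\alpha$ only if $\alpha=\beta$, and then only at the site $i$. Thus $\ev_w$ maps this element to the unit vector at $(j,\beta)$, up to sign. By Lemma~\ref{lem:transfer}, the space $\ev_{s+1}(V_{w,n}(a))$ contains all rows of $M_w(a)\cdots M_s(a)$ with sites in $[0,n)$. Take $s$ so large that equality holds in \eqref{eq:stabilize}. Then \eqref{eq:rk} and Lemma~\ref{lem:layouts} give
\[
 \frac1n\int d_{w,n}\,d\mu\geq\rk_\mu(M_w\cdots M_s)\geq r_\cT(\mu)-2^{1-w}
\]
for $\mu\in\{\mu_*,\delta_0\}$ and for every $n$.
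\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:realization}]
Lemmas~\ref{lem:entropy-formula} and \ref{lem:dimension}, together with the maximality of $\mu_*$, give
\[
 \halg(\varphi)\leq h(\mu_*)+r_\cT(\mu_*)\log p.
\]
Taking $\mu=\mu_*$ and letting $w\to\infty$ gives the reverse inequality. In the same way, $\sup_wD_w(\delta_0)=r_\cT(\delta_0)$, which determines $\halg(\varphi|_H)$.
\end{proof}

\section{A continuous family of variational problems}\label{sec:variational}

Let $\T:=\R/\Z$, let $\|v\|$ be the distance from $v$ to $0$ in $\T$, and put $\omega:=\sqrt2$. For $0<t\leq1/2$, define
\[
 J_t:=\{v\in\T:\|v-\tfrac12\|<t\},\qquad K_t:=\{k\geq1:k\omega\in J_t\}.
\]
Let $\cT_t$ be the set of tests $(1,u)$ in which $u$ is the indicator of $\{0,k\}$ for some $k\in K_t$. Writing $x_i:=(-1)^{a_i}$, we have
\begin{equation}\label{eq:r-t}
 r_{\cT_t}(\mu)=\frac32-\frac12\sup_{k\in K_t}\int x_0x_k\,d\mu.
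\end{equation}
Our goal here is the following description of the corresponding maxima.

\begin{proposition}\label{prop:continuity}
For every $0<t\leq1/2$, the quantity $h(\mu)+r_{\cT_t}(\mu)\log p$ attains its maximum over ergodic measures. As $t$ varies, this maximum takes every value in the interval $[\frac32\log p+\log2,\ \frac32\log p+c_p)$.
\end{proposition}

\subsection{Functions on the circle}

Let $\cB$ be the set of measurable functions $f:\T\to[-1,1]$, with the weak topology of $L^2(\T)$. It is compact and metrizable. For $f\in\cB$, the autocorrelation
\[
 C_f(v):=\int_\T f(v')f(v'+v)\,dv'
\]
is continuous. Put
\[
 \Psi(f,t):=\int_\T\mathsf H(f(v))\,dv-\frac{\log p}2\sup_{v\in J_t}C_f(v),
 \qquad
 \Phi(t):=\sup_{f\in\cB}\Psi(f,t).
\]
By a \emph{density on $J_t$} we mean a continuous function $\psi\geq0$ of integral $1$ whose support is a compact subset of $J_t$. Continuity of $C_f$ gives
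\begin{equation}\label{eq:densities}
 \sup_{v\in J_t}C_f(v)=\sup\Bigl\{\int_\T\psi\,C_f:\ \psi\text{ is a density on }J_t\Bigr\}.
\end{equation}

\begin{lemma}\label{lem:circle}
The supremum defining $\Phi(t)$ is attained, and $\Phi$ is continuous on $(0,1/2]$. Moreover, $\Phi(1/2)=\log2$ and $\liminf_{t\to0}\Phi(t)\geq c_p$.
\end{lemma}

\begin{proof}
The functional $f\mapsto\int\mathsf H(f)$ is concave and continuous in the $L^2$ norm, so it is weakly upper semicontinuous. For continuous $\psi$, the functional
\[
 f\longmapsto\int_\T\psi\,C_f=\sum_{n\in\Z}\widehat\psi(n)|\widehat f(n)|^2
\]
is weakly continuous on $\cB$, because $\widehat\psi(n)\to0$ and $\sum_n|\widehat f(n)|^2\leq1$. A density on $J_t$ is also a density on $J_{t'}$ for all $t'$ near $t$. By \eqref{eq:densities}, the function $\Psi$ is therefore upper semicontinuous on $\cB\times(0,1/2]$. Compactness of $\cB$ shows that the supremum is attained and that $\Phi$ is upper semicontinuous. For fixed $f$, the function $\Psi(f,\cdot)$ is continuous. So $\Phi$, as a supremum of continuous functions, is also lower semicontinuous.

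The arc $J_{1/2}$ is dense in $\T$, and $C_f(0)\geq0$. Hence $\Psi(f,1/2)\leq\log2$, with equality for $f=0$.

Finally, let $f$ equal $b$ on $[0,1/2)$ and $-b$ on $[1/2,1)$. Then $C_f(v)=b^2(1-4\|v\|)$, and therefore
\[
 \Phi(t)\geq\mathsf H(b)+\frac{b^2}2(1-4t)\log p.
\]
Letting $t\to0$ and maximizing over $b$ gives the last assertion.
\end{proof}

\subsection{Reduction of ergodic measures to functions}

\begin{lemma}\label{lem:reduction}
For every $0<t\leq1/2$,
\[
 \max_{\mu\ \mathrm{ergodic}}\Bigl(h(\mu)-\frac{\log p}2\sup_{k\in K_t}\int x_0x_k\,d\mu\Bigr)=\Phi(t).
\]
\end{lemma}

\begin{proof}
Let $\mu$ be ergodic, and consider the transformation $(a,v)\mapsto(\tau^{-1}a,v+\omega)$ of $\Omega\times\T$. Almost every ergodic component of the product of $\mu$ and Lebesgue measure has these two measures as its marginals. Fix such a component $\nu$, and let $U$ be the Koopman operator on $L^2(\nu)$. Define
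\[
 f(v):=\E_\nu[x_0\mid v],\qquad g:=x_0-f(v).
\]
Then $f\in\cB$.

For a finite partition $\mathcal P$ of $\T$ into arcs, the rotation has entropy zero with respect to $\mathcal P$. The coordinate $x_0$ generates $\Omega$, so $h(\mu)$ is at most the conditional Shannon entropy of $x_0$ given $\mathcal P$. Refining $\mathcal P$, we obtain
\begin{equation}\label{eq:entropy-bound}
 h(\mu)\leq\int_\T\mathsf H(f(v))\,dv.
\end{equation}

The function $g$ is orthogonal to the subspace $L^2(\T)$, which is invariant under $U^{\pm1}$. Hence
\[
 \int x_0x_k\,d\mu=C_f(k\omega)+\int g\,U^kg\,d\nu.
\]
For $n\in\Z$, the averages $L^{-1}\sum_{k=1}^Le^{2\pi ink\omega}U^kg$ converge to the projection of $g$ onto the eigenspace of $U$ with eigenvalue $e^{-2\pi in\omega}$. Since $\nu$ is ergodic, this eigenspace is spanned by $e^{-2\pi inv}$, so the limit is zero. Approximation by trigonometric polynomials and equidistribution of $(k\omega)$ now give
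\[
 \lim_{L\to\infty}\frac1L\sum_{k=1}^L\psi(k\omega)\int x_0x_k\,d\mu=\int_\T\psi\,C_f
\]
for every continuous $\psi$. If $\psi$ is a density on $J_t$, only indices $k\in K_t$ contribute, and their total weight tends to $1$. By \eqref{eq:densities},
\[
 \sup_{v\in J_t}C_f(v)\leq\sup_{k\in K_t}\int x_0x_k\,d\mu.
\]
Together with \eqref{eq:entropy-bound}, this bounds the expression in the lemma by $\Psi(f,t)\leq\Phi(t)$.

For attainment, choose $f$ with $\Psi(f,t)=\Phi(t)$. Pick $v\in\T$ uniformly, and then pick the signs $x_i$ independently with means $f(v+i\omega)$. The resulting measure $\mu$ is a factor of the product of an irrational rotation and a Bernoulli shift, so it is ergodic. Conditioning on $v$ shows that $h(\mu)\geq\int\mathsf H(f)$. Also, $\int x_0x_k\,d\mu=C_f(k\omega)$ for $k\geq1$. The expression in the lemma is therefore at least $\Psi(f,t)$ for this measure.
\end{proof}

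\begin{proof}[Proof of Proposition~\ref{prop:continuity}]
By \eqref{eq:r-t} and Lemma~\ref{lem:reduction}, the maximum exists and equals $\frac32\log p+\Phi(t)$. Lemma~\ref{lem:circle} and the intermediate value theorem show that $\Phi$ takes every value in $[\log2,c_p)$.
\end{proof}

\section{Proof of Theorems \ref{thm:main}, \ref{thm:interval}, \ref{thm:defect}, and Corollary \ref{cor:six}}\label{sec:proofs}

The groups given by Proposition~\ref{prop:realization} are countable and metabelian. They have exponent $2p$, since $H\neq0$ and the square of every element lies in $H$.

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
By Proposition~\ref{prop:continuity}, we can choose $t$ so that the maximum for $\cT_t$ equals $\theta$. Formula \eqref{eq:r-t} gives $r_{\cT_t}(\delta_0)=1$. Now apply Proposition~\ref{prop:realization}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
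Take $p=17$, and put $\theta_0:=\frac32\log17+\log2<5$. The choice $b=1$ gives
\[
 c_{17}\geq\tfrac12\log17>2\log2.
\]
Thus Theorem~\ref{thm:interval} realizes every number in $[\theta_0,\theta_0+\log2)$. Any $\theta\geq5$ is the sum of such a number and $j\log2$ for some integer $j\geq0$. Take the direct product of the corresponding system with $j$ copies of $(Q,\tau)$. The group remains metabelian of exponent $34$, and the entropy is $\theta$ by Lemma~\ref{lem:product}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:six}]
For $p=3$, Theorem~\ref{thm:interval} realizes an interval $[\theta_1,\theta_2)$ with $0<\theta_1<\theta_2$. Direct powers realize $[m\theta_1,m\theta_2)$ for every $m\geq1$. Consecutive intervals of this form overlap when $m$ is large, so their union contains a half-line.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:defect}]
Let $\mathcal D$ be the set of numbers $d$ for which the conclusion holds. By Lemma~\ref{lem:product}, it is closed under addition. Theorem~\ref{thm:interval} with $p=3$ shows that $\mathcal D$ contains a nondegenerate interval with left endpoint $\frac12\log3>0$. As in the preceding proof, it contains a half-line $[d_0,\infty)$. It is therefore enough to find one negative element of $\mathcal D$.

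Let $\cT$ consist of the single test with $\eta_0(a)=-(-1)^{a_0}$. Then $r_\cT(\mu)=1+q$, where $q:=\mu\{a:a_0=0\}$. We have
\begin{equation}\label{eq:one-test}
 h(\mu)+q\log3\leq q\log\frac3q+(1-q)\log\frac1{1-q}\leq\log4,
\end{equation}
with equality for the Bernoulli measure with $q=3/4$. Also, $r_\cT(\delta_0)=2$. Proposition~\ref{prop:realization} with $p=3$ yields
\[
 \halg(\varphi)=\log12,\qquad\halg(\varphi|_H)=\log9,\qquad\halg(\varphi_{G/H})=\log2.
\]
Hence $\log(2/3)\in\mathcal D$, and so $\mathcal D=\R$.
\end{proof}

\section{Some explicit examples}\label{sec:examples}

Both examples below have $p=3$, so the groups have exponent $6$.

\subsection{An irrational growth rate}

For $t=1/2$, the set $K_t$ consists of all positive integers, and the uniform Bernoulli measure is a maximizer. The resulting automorphism satisfies
\[
 \halg(\varphi|_H)=\log3,\qquad\halg(\varphi_{G/H})=\log2,\qquad\halg(\varphi)=\log\bigl(6\sqrt3\bigr).
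\]

\subsection{One test with two signs}

For the single test $\eta_0(a)=\varepsilon(-1)^{a_0}$, the calculation \eqref{eq:one-test} gives $\halg(\varphi)=\log12$ for either sign $\varepsilon$. The entropy of the restriction to $H$ is $\log3$ if $\varepsilon=1$ and $\log9$ if $\varepsilon=-1$. The addition formula would predict $\log6$ in the first case and $\log18$ in the second.

\section{An open question}\label{sec:open}

Let $\mathcal E$ be the set of finite values of algebraic entropy on locally finite groups. It does not meet $(0,\log2)$. To see this, let $F$ be a finite subgroup, and let $G_n$ be the finite group generated by $T_n(\varphi,F)$. If $\varphi^n(F)\subseteq G_n$ for some $n$, then $G_n$ is $\varphi$-invariant and $\halg(\varphi,F)=0$. Otherwise $|T_{n+1}(\varphi,F)|\geq2|T_n(\varphi,F)|$ for every $n$. This is the growth dichotomy of \cite{GSp}. With Theorem~\ref{thm:main}, we obtain
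\[
 \{\log n:n\geq1\}\cup[5,\infty)\subseteq\mathcal E\subseteq\{0\}\cup[\log2,\infty).
\]
We have not optimized the constant $5$. By Theorem~\ref{thm:interval}, the set $\mathcal E$ already contains an interval starting at $\log(6\sqrt3)\approx2.34$.

\begin{question}
What is the infimum of the elements of $\mathcal E$ that are not logarithms of integers? In particular, is $\log2$ an isolated point of $\mathcal E$?
\end{question}

\end{document}
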